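# The anisotropic Eliashberg equations have exactly one critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear Eliashberg equations on an arbitrary compact Fermi surface, with an arbitrary bounded phonon spectrum and non-magnetic impurities, and without a Coulomb pseudopotential. We assume that any two points of the surface are joined by a chain of phonon scatterings. We prove that there is a single critical temperature $T_c>0$. At and above $T_c$ the normal state is the only solution. Below $T_c$ there is exactly one positive gap function. It attracts the standard iteration, it is the only minimizer of the free energy up to a phase, and it vanishes continuously at $T_c$. In particular, reentrant superconductivity is impossible. This was recently proved for the isotropic model, but the comparison principle available there fails already for two bands. We replace it by a discrete virial inequality.

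## 1. Introduction

Eliashberg theory [5] is the standard quantitative theory of phonon-mediated superconductivity. In a real metal the electron–phonon coupling varies over the Fermi surface, and in multiband materials such as MgB$_2$ this variation determines the structure of the gap [4]. First-principles calculations therefore use the anisotropic form of the theory [1], [12]. They solve a nonlinear system by iteration and report the temperature at which its solution disappears. Two questions underlie this procedure:

- At a given temperature, does the linearized problem decide whether a superconducting solution exists, and is that solution unique?
- Is there only one transition, or can superconductivity disappear and return as the temperature is lowered?

We answer both questions when the Coulomb pseudopotential is zero.

To describe the model, let $S$ be the Fermi surface, $\nu$ its normalized density of states, and $\omega_n=(2n+1)\pi T$ the Matsubara frequencies. The interaction is
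$$
\lambda(p,p';\omega)=\int\frac{\Omega^2}{\Omega^2+\omega^2}\,\rho_{pp'}(d\Omega),\qquad
\lambda_k(p,p')=\lambda(p,p';2\pi Tk)+\delta_{k0}\frac{\Gamma(p,p')}{\pi T}. \tag{1.1}
$$
Here $\rho_{pp'}=2\alpha^2F(p,p',\Omega)\,d\Omega/\Omega$ is the phonon spectral measure and $\Gamma$ is the impurity scattering rate. The *Eliashberg equations* are
$$
\begin{aligned}
Z(p,n)&=1+\frac{\pi T}{\omega_n}\int_S\sum_{m\in\mathbb Z}\frac{\lambda_{n-m}(p,p')\,\omega_m}{\sqrt{\omega_m^2+|\Delta(p',m)|^2}}\,d\nu(p'),\\
Z(p,n)\Delta(p,n)&=\pi T\int_S\sum_{m\in\mathbb Z}\frac{\lambda_{n-m}(p,p')\,\Delta(p',m)}{\sqrt{\omega_m^2+|\Delta(p',m)|^2}}\,d\nu(p').
\end{aligned}\tag{1.2}
$$
A *solution* is a measurable complex function $\Delta$, even in frequency ($\Delta(p,-n-1)=\Delta(p,n)$), that satisfies (1.2) everywhere. The solution $\Delta=0$ is the *normal state*. A finite set $S$ gives the multiband model, and a single point gives the isotropic model.

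For the simpler BCS gap equation, existence and uniqueness are classical [2], [14]. The rigorous study of the isotropic Eliashberg model was begun by Kiessling, Altshuler and Yuzbashyan [6], [7], using the spin-chain formulation of [18]. They conjectured [7, Conjecture 1] that there is one critical temperature, that the equilibrium state is unique up to a phase, and that the transition is continuous. They proved uniqueness of the linear instability temperature for sufficiently strong coupling. Rens settled the linearized isotropic problem by a comparison principle [15] (see also Kondratev [8]), and treated the nonlinear problem by hidden convexity [16]. We claim no novelty in the isotropic case. Anisotropic and multiband pairing are listed in [15, Section 8] among the cases not covered. To our knowledge, uniqueness of the critical temperature was open even for two bands.

There is a real obstacle. Cooling increases every $\lambda_k$ with $k\ne0$, but a stronger interband coupling can suppress pairing. For general decreasing interactions, reentrance does occur (Remark 6.1).

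Our treatment of the first question follows the net reproductive rate dichotomy of Kozlov, Radosavljevic, Tkachev and Wennergren [9] for populations on several patches. There, an order-preserving and strongly concave operator with bounded range has a maximal fixed point. The linearization decides whether this point is zero, the scaling argument of Krasnoselskii and Zabreiko [10, Ch. 6] gives uniqueness, and two monotone sequences give global attraction. We show that (1.2) has this structure in a suitable variable, with the points of $S$ as patches. The second question needs a new inequality, which is the main contribution of the paper.

**Outline.** Section 2 states the results. Section 3 proves the virial inequality. Section 4 rewrites (1.2) as a fixed point problem. Section 5 treats a fixed temperature and Section 6 a varying one. Section 7 gives applications.

**Notations.** We put $X=S\times\{0,1,2,\dots\}$, with the product of $\nu$ and counting measure, and write $\langle\cdot,\cdot\rangle$ for the corresponding integral pairing. We write $x\gg0$ if $x$ is positive everywhere. The function $d$ is $d(p,n)=2n+1$. The letters $c,C$ denote positive constants independent of $(p,n)$.

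## 2. Main results

### 2.1. The structure conditions

We assume the following throughout.

**(H1)** $S$ is a compact metric space and $\nu$ is a Borel probability measure with full support.

**(H2)** The $\rho_{pp'}=\rho_{p'p}$ are finite positive measures on a fixed interval $(0,\Omega_{\max}]$, and $\lambda(p,p';\omega)$ is continuous on $S\times S\times\mathbb R$. The function $\Gamma\ge0$ is continuous and symmetric.

**(H3)** (Accessibility.) Any $p,p'\in S$ are joined by a chain $p=p_0,\dots,p_r=p'$, $r\geq1$, with $\lambda(p_{j-1},p_j;0)>0$ for all $j$.

No smallness or largeness of the coupling is required. Condition (H3) excludes decoupled groups of bands, each of which could have its own transition.

### 2.2. The pairing rate dichotomy

Folding the negative frequencies in (1.2) produces the operators
$$
\begin{aligned}
(Ax)(p,n)&=\int_S\sum_{m\ge0}(\lambda_{n-m}+\lambda_{n+m+1})(p,p')\,x(p',m)\,d\nu(p'),\\
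(Bx)(p,n)&=\int_S\sum_{m\ge0}(\lambda_{n-m}-\lambda_{n+m+1})(p,p')\,x(p',m)\,d\nu(p').
\end{aligned}
$$
Both have symmetric nonnegative kernels. We put $P=B1=\int_S\sum_{|k|\le n}\lambda_k(p,p')\,d\nu(p')$. The role of the net reproductive rate is played by the *pairing rate*
$$
\sigma(T)=\sup\left\{\frac{\langle x,(A-P)x\rangle}{\langle x,dx\rangle}:\ x\text{ real},\ 0<\langle x,dx\rangle<\infty\right\}.
$$

A *state* is a measurable map $(F,z):X\to\mathbb C\times\mathbb R$ with $|F|^2+z^2=1$ and $\langle d,1-z\rangle<\infty$. Its *condensation energy* is
$$
H(F,z)=\langle d+P,1-z\rangle-\tfrac12\langle 1-z,B(1-z)\rangle-\tfrac12\langle \bar F,AF\rangle .
$$
When $S$ is a point, $4\pi^2TH$ is the functional of [7]. The state associated with $\Delta$ is $(\Delta,\omega_n)/\sqrt{\omega_n^2+|\Delta|^2}$. The *standard iteration* inserts $\Delta^{(j)}$ into both right-hand sides of (1.2) and solves for $\Delta^{(j+1)}$.

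**Theorem A (The Pairing Rate Dichotomy).** *Fix $T>0$. If $\sigma(T)\le1$, then $\Delta_T:=0$ is the only solution of (1.2). If $\sigma(T)>1$, there is exactly one nontrivial nonnegative solution $\Delta_T$, and it is continuous, bounded and positive. In both cases:*

1. *every solution satisfies $|\Delta|\le\Delta_T$;*
2. *the standard iteration converges uniformly to $\Delta_T$ from any measurable $\Delta^{(0)}\ge0$ with $\inf_p\Delta^{(0)}(p,0)>0$;*
3. *up to null sets, the minimizers of $H$ are exactly the states associated with $e^{i\phi}\Delta_T$, $\phi\in\mathbb R$.*

### 2.3. Uniqueness of the critical temperature

**Theorem B.** *The function $\sigma$ is continuous and strictly decreasing on $(0,\infty)$, with $\sigma(0+)=\infty$ and $\sigma(\infty)=0$.*

Let $T_c$ be the unique root of $\sigma(T)=1$.

**Theorem C.** *We have $\Delta_T\gg0$ for $T<T_c$ and $\Delta_T=0$ for $T\ge T_c$. The map $T\mapsto\Delta_T$ is continuous on $(0,\infty)$ in the supremum norm.*

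Thus the statement of [7, Conjecture 1] holds on every Fermi surface satisfying (H1)–(H3). We make no claim about models with a Coulomb pseudopotential.

The proof of Theorem B goes as follows. At zero temperature the frequency is a continuous variable, and a change of scale can be absorbed by a dilation. On the Matsubara lattice we use a discrete dilation, which leaves a remainder kernel. This kernel is positive definite, so the contribution of a pair of patches is bounded by two single-patch terms. Those terms have the right sign on nonincreasing sequences.

## 3. An auxiliary inequality

### 3.1. The quadratic forms

In this section $x=(x_n)_{n\ge0}$ and $y$ are real sequences, extended to $\mathbb Z$ by $x_{-n-1}=x_n$. We write $b_j=b_j(x)=x_{j-1}-x_j$ for $j\ge1$. For an even summable sequence $\kappa$ put
$$
A_\kappa(x,y)=\tfrac12\sum_{n,m\in\mathbb Z}\kappa_{n-m}x_ny_m,\qquad
P_\kappa(x)=\sum_{n\ge0}x_n^2\sum_{|k|\le n}\kappa_k,
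$$
$$
W_\kappa(x,y)=P_\kappa(x)+P_\kappa(y)-2A_\kappa(x,y).
$$
Collecting the coefficient of each $\kappa_k$ gives
$$
A_\kappa(x,x)-P_\kappa(x)=\sum_{k\ge1}\kappa_kq_k(x),\qquad q_k(x)=\sum_{n\in\mathbb Z}x_nx_{n+k}-2\sum_{n\ge k}x_n^2. \tag{3.1}
$$

Fix $a>0$. Define the odd function $g$ and the even *remainder kernel* $r$ by
$$
g(t)=\frac{a^2t}{a^2+t^2},\qquad r_k=g'(k)-\frac{g(k+1)-g(k-1)}2 .
$$

**Lemma 3.1.** *The kernel $r$ has the following properties.*

*(i) It is positive definite.*

*(ii) Let $0<k_1<k_2$ be the positive roots of $t^4-(6a^2+1)t^2+a^4+a^2$. Then*
$$
r_k=\frac{a^2(k_1^2-k^2)(k_2^2-k^2)}{(k^2+a^2)^2\,((k-1)^2+a^2)\,((k+1)^2+a^2)}. \tag{3.2}
$$

*(iii) $\sum_{k\ge1}r_k\le0$ and $\sum_{k\ge1}kr_k\le0$.*

*Proof.* Since $g(t)=a^2\int_0^\infty e^{-a\tau}\sin t\tau\,d\tau$, we have
$$
r_k=a^2\int_0^\infty e^{-a\tau}(\tau-\sin\tau)\cos k\tau\,d\tau .
$$
The weight is nonnegative, which gives (i).

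With $\zeta=k+ia$ we have $g(k)=a^2\operatorname{Re}\zeta^{-1}$. Hence $r_k=a^2\operatorname{Re}\,(\zeta^4-\zeta^2)^{-1}$, which is (3.2).

The difference term in $r_k$ telescopes, so
$$
\sum_{k\in\mathbb Z}r_k=\sum_{k\in\mathbb Z}g'(k)=\Big(\frac{\pi a}{\sinh\pi a}\Big)^2\le\frac1{1+\pi^2a^2/3}\le\frac1{1+a^2}=r_0 .
$$
This is the first inequality in (iii). Summation by parts, with $tg(t)\to a^2$, gives
$$
\sum_{k\ge1}kr_k=\sum_{k\ge1}\big(kg'(k)+g(k)\big)-a^2=a^4\sum_{k\ge1}\frac{2k}{(k^2+a^2)^2}-a^2 .
$$
The last series is at most $a^{-2}$. This is Mathieu's inequality, and it follows as in [11] by summing
$$
\frac{2k}{(k^2+a^2)^2}\le\frac1{k^2-k+a^2}-\frac1{k^2+k+a^2}.\qquad\square
$$

**Proposition 3.2.** *If $x$ is nonnegative, nonincreasing and summable, then*
$$
\sum_{k\ge1}r_kq_k(x)\le\sum_{j\ge1}g(j)\,b_j^2 .
$$

*Proof.* Write $x=\sum_{N\ge1}b_N\chi_N$, where $b_N\ge0$ and $\chi_N$ is the indicator of $\{0\le n<N\}$. For $N\le M$, the symmetric bilinear form of $q_k$ takes on $(\chi_N,\chi_M)$ the value $\min(2N,N+M-k)_+-2(N-k)_+$. This equals $q(k)$, where
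$$
q(t)=\min\{2t,\ 2N,\ M-N+t,\ N+M-t\}_+,\qquad t\ge0 .
$$
The function $q$ is concave on $[0,N+M]$. It vanishes at $0$ and on $[N+M,\infty)$. Put $E(N,M)=E(M,N)=\sum_{k\ge1}r_kq(k)$. Since $\sum k|r_k|<\infty$, the left-hand side of the proposition equals $\sum_{N,M}E(N,M)b_Nb_M$.

By (3.2), $r_k\le0$ for $k\in[k_1,k_2]$ and $r_k\ge0$ for the other $k\geq1$. Let $N\le M$. We distinguish two cases.

*Case 1: $q(k_2)\ge q(k_1)>0$.* Let $L(t)=\alpha t+\beta$ agree with $q$ at $k_1$ and $k_2$. Then $\alpha\ge0$, and $\beta\ge0$ by concavity. Moreover $q\ge L$ on $[k_1,k_2]$ and $q\le L$ on the rest of $[0,\infty)$. Hence $r_kq(k)\le r_kL(k)$ for all $k\geq1$, and Lemma 3.1(iii) gives $E(N,M)\le0$.

This case occurs whenever $M\ge k_3:=k_1+k_2$. Indeed, then $N+M-k_2\ge N+k_1\ge q(k_1)>0$, and the other three functions in the minimum are nondecreasing.

*Case 2: $q(k_2)<q(k_1)$ or $q(k_1)=0$.* Now $q\ge q(k_2)$ on $[k_1,k_2]$ and $q\le q(k_2)$ on $[k_2,\infty)$. Using $\sum_{k\geq1} r_k\le0$, we obtain
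$$
E(N,M)\le\sum_{k\ge1}r_k\big(q(k)-q(k_2)\big)\le\sum_{1\le k<k_1}r_kq(k)\le h_N,
$$
where $h_N=2\sum_{1\le k<k_1}r_k\min(k,N)$.

The sequence $h_N$ is nonnegative and nondecreasing. Therefore $E(N,M)\le\sqrt{h_Nh_M}$ if $N,M<k_3$, and $E(N,M)\le0$ otherwise. By the Cauchy–Schwarz inequality it remains to prove
$$
\sum_{1\le N<k_3}\frac{h_N}{g(N)}\le1. \tag{3.3}
$$

The polynomial in Lemma 3.1(ii) equals $a^4-5a^2$ at $t=1$. So if $a^2\le5$, then $k_1\le1$ and $h_N=0$.

Suppose $a^2>5$ and put $u=a/\sqrt5>1$. At $t=u$ the polynomial equals $\frac4{25}a^2(5-a^2)<0$, so $k_1<u<k_2$. For $1\le k<k_1$, the numerator in (3.2) is at most $a^4(a^2+1)(1-k^2/k_1^2)$, and the denominator is at least $a^6(a^2+4)$. Hence
$$
r_k\le\frac{1-k^2/u^2}{5u^2},\qquad 1\le k<k_1 .
$$
Next, $k_3^2=6a^2+1+2a\sqrt{a^2+1}\le8a^2+2\le42u^2$. Thus $\ln(k_3/u)<2$ and $k_3(k_3+1)\le49u^2$. We have $1/g(N)=1/N+N/a^2$ and $\ln(u/k)\le u/k-1$. For $1\le k<u$ this gives
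$$
\sum_{1\le N<k_3}\frac{\min(k,N)}{g(N)}\le k+k\ln\frac{k_3}k+k\,\frac{k_3(k_3+1)}{10u^2}\le u+7k .
$$
Finally, $\sum_{1\le k<u}(1-k^2/u^2)\le2u/3$. With $s=\sum_{1\le k<u}k$ we also have $\sum_{1\le k<u}k(1-k^2/u^2)=s-s^2/u^2\le u^2/4$. So the sum in (3.3) is at most
$$
\frac25\Big(\frac23+\frac74\Big)=\frac{29}{30}.\qquad\square
$$

### 3.2. A discrete virial inequality

Define the *discrete dilation*
$$
(Jx)_n=\tfrac12\big(nx_{n-1}-(n+1)x_{n+1}\big).
$$
This formula is compatible with the even extension to $\mathbb Z$. Let $x_n=O(n^{-3})$, and let $V_n=O(n)$ have increments $V_j-V_{j-1}=2v_j$. Shifting the index and using $2x_{j-1}x_j=x_{j-1}^2+x_j^2-b_j^2$, we get
$$
2\sum_{n\ge0}V_nx_n(Jx)_n=\sum_{n\ge0}\big(nv_n+(n+1)v_{n+1}\big)x_n^2-\sum_{j\ge1}jv_jb_j^2, \tag{3.4}
$$
where $nv_n=0$ for $n=0$.

**Proposition 3.3 (Virial inequality).** *Let $\ell^\varepsilon$ be one of the kernels*
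$$
\ell_k^\varepsilon=\frac{(1+\varepsilon)^2a^2}{(1+\varepsilon)^2a^2+k^2}\qquad\text{or}\qquad \ell_k^\varepsilon=(1+\varepsilon)\delta_{k0}.
$$
*Let $x,y$ be nonnegative, nonincreasing and $O(n^{-3})$. Then $w(\varepsilon)=W_{\ell^\varepsilon}(x+\varepsilon Jx,\,y+\varepsilon Jy)$ satisfies $w'(0)\le w(0)$.*

*Proof.* For the second kernel, $W_{\ell^\varepsilon}(x,y)=(1+\varepsilon)\sum_{n\ge0}(x_n-y_n)^2$. Then (3.4) with $V=1$ gives $w'(0)=w(0)$.

Consider the first kernel and write $\ell=\ell^0$. We have
$$
k\ell_k=g(k),\qquad \partial_\varepsilon\ell^\varepsilon_k\big|_{\varepsilon=0}-\ell_k=-g'(k).
$$
Put $\gamma_k=\frac12(g(k+1)-g(k-1))$, so that $r=g'-\gamma$ and $\sum_{|k|\le n}\gamma_k=g(n)+g(n+1)$. Applying (3.4) with $V_n=\sum_{|k|\le n}\ell_k$ gives
$$
\partial_\varepsilon P_\ell(x+\varepsilon Jx)\big|_{\varepsilon=0}=P_\gamma(x)-\sum_{j\geq1}g(j)b_j(x)^2 .
$$
Next, with $k=n-m$, the coefficient of $x_ny_m$ in $2A_\ell(Jx,y)+2A_\ell(x,Jy)$ is
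$$
\tfrac12\big((n+1)\ell_{k+1}-n\ell_{k-1}+(m+1)\ell_{k-1}-m\ell_{k+1}\big)=\gamma_k .
$$
All these sums converge absolutely. Adding the variation of the kernel, we obtain the identity
$$
w'(0)-w(0)=-W_r(x,y)-\sum_{j\ge1}g(j)\big(b_j(x)^2+b_j(y)^2\big).
$$
By (3.1),
$$
-W_r(x,y)=\sum_{k\ge1}r_k\big(q_k(x)+q_k(y)\big)-A_r(x-y,x-y).
$$
Lemma 3.1(i) gives $A_r(x-y,x-y)\ge0$. Proposition 3.2, applied to $x$ and to $y$, completes the proof. $\square$

## 4. The main representation

### 4.1. Basic estimates

By (H1)–(H3), and because $\lambda_k\ge\lambda_1/k^2$ for $k\ge1$,
$$
\lambda_k(p,p')\le\frac C{1+k^2},\qquad\int_S\lambda_k(p,p')\,d\nu(p')\ge\frac c{1+k^2}. \tag{4.1}
$$
These bounds are locally uniform in $T$. For $T'$ near $T$, (1.1) also gives
$$
|\lambda_k(T')-\lambda_k(T)|\le C|T'-T|\,\lambda_k(T). \tag{4.2}
$$
Thus $P$ is bounded, and $A,B$ are bounded on $L^2$ and on $L^\infty$. They depend continuously on $T$ in the operator norm. They map bounded subsets of either space to uniformly bounded families that are equicontinuous in $p$.

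**Lemma 4.1.** *Let $x\ge0$ be bounded and measurable.*

*(i) If $\inf_px(p,0)>0$, then $Ax\ge cd^{-2}$.*

*(ii) If $x\not\equiv0$ is continuous and $cAx\le dx\le CAx$, then $c'd^{-3}\le x\le C'd^{-3}$.*

*Proof.* For (i), keep only the term $\lambda_{n+1}x(p',0)$ and use (4.1).

For (ii), the upper bound in (4.1) shows that $x\le Cd^{-s}$ implies $Ax\le C'd^{-s}$ for $s=0,1,2$. To see this, split the sum at $m=n/2$. Three applications give $x\le C'd^{-3}$.

If $x(p',m)>0$ and $\lambda(p,p';0)>0$, then $(Ax)(p,n)>0$ for all $n$, by continuity and (H1). Hence $x(p,n)>0$. By (H3), $x\gg0$. Compactness of $S$ and (i) give the lower bound. $\square$

For real $x$ on $X$, the symmetry of the kernel gives
$$
\langle x,(P-A)x\rangle=\tfrac12\iint W_{\lambda(p,p')}\big(x(p,\cdot),x(p',\cdot)\big)\,d\nu\,d\nu. \tag{4.3}
$$
In particular, if $x$ does not depend on $p$, then
$$
\langle x,(A-P)x\rangle=\sum_{k\ge1}\bar\lambda_kq_k(x),\qquad\bar\lambda_k=\iint\lambda_k\,d\nu\,d\nu. \tag{4.4}
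$$

### 4.2. The principal eigenfunction

**Proposition 4.2.** *We have $0<\sigma<\infty$. There is a continuous function $e$, nonincreasing in $n$, such that*
$$
Ae=(\sigma d+P)e,\qquad cd^{-3}\le e\le Cd^{-3}.
$$

*Proof.* The number $\sigma$ is finite because $A$ is bounded. Taking $x=\chi_1$ in (4.4) gives $\sigma\ge\bar\lambda_1>0$.

Put $D=\sigma d+P$. The operator $R=D^{-1}A$ is self-adjoint for the scalar product $\langle\cdot,D\,\cdot\rangle$. It is compact, since $D^{-1/2}AD^{-1/2}$ is the norm limit of its truncations to $n,m\le N$, which are Hilbert–Schmidt. By the definition of $\sigma$, the top of its spectrum is $1$.

Since $|\langle x,Ax\rangle|\le\langle|x|,A|x|\rangle$, we have $\|R\|=1$, and $R$ has a nonnegative eigenfunction $e_0$ with eigenvalue $1$. Any nonnegative eigenfunction with this eigenvalue has a bounded continuous representative, to which Lemma 4.1(ii) applies. In particular $e_0\gg0$.

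The operator $R$ preserves the closed cone of nonnegative functions that are nonincreasing in $n$. Indeed, $D$ is increasing in $n$. Also, each element of the cone is, for almost every $p'$, a positive combination of the steps $\chi_N$. Convolving the even extension of $\chi_N$ with $\lambda_k(p,p')$ gives a sequence that drops by $\lambda_{n+1-N}-\lambda_{n+1+N}\ge0$ from $n$ to $n+1$.

The iterates $2^{-j}(I+R)^j\chi_1$ therefore stay in the cone. They converge to the orthogonal projection $e$ of $\chi_1$ onto $\ker(I-R)$. This projection is nonzero because $\langle\chi_1,De_0\rangle>0$. $\square$

### 4.3. The fixed point equation

For measurable $x:X\to[0,1]$ put
$$
\Phi(x)=A\Big[\frac{2x}{1+x^2}\Big],\qquad Y(x)=d+B\Big[\frac{1-x^2}{1+x^2}\Big],\qquad
\mathcal Kx=\frac{\Phi}{Y+\sqrt{Y^2+\Phi^2}} .
$$
For $\Delta\ge0$ introduce the half-angle variable $x\in[0,1)$ by $\Delta/\omega_n=2x/(1-x^2)$. Then (1.2) reads $dZ=Y(x)$ and $\Delta/\omega_n=\Phi(x)/Y(x)$. Since
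$$
\frac{2\,\mathcal Kx}{1-(\mathcal Kx)^2}=\frac{\Phi(x)}{Y(x)}, \tag{4.5}
$$
the nonnegative solutions correspond to the fixed points of $\mathcal K$. The standard iteration becomes $x\mapsto\mathcal Kx$.

**Lemma 4.3.** *(i) The operator $\mathcal K$ is nondecreasing, and $cAx\le d\,\mathcal Kx\le Ax\le C$. Its range is relatively compact in the space of bounded continuous functions on $X$. This remains true if $T$ ranges over a compact interval.*

*(ii) There is a function $v=v(x)$ with $d\le v\le Cd$ such that*
$$
v\cdot(x-\mathcal Kx)=(d+P-A)x+G(x). \tag{4.6}
$$
*Here, writing $x=x(p,n)$ and $x'=x(p',m)$,*
$$
G(x)(p,n)=\int_S\sum_{m\ge0}\frac{x'}{1+x'^2}\Big[\lambda_{n-m}(x-x')^2+\lambda_{n+m+1}(x+x')^2\Big]d\nu(p').
$$

*(iii) We have $0\le G(x)\le4\|x\|_\infty^2Ax$, and*
$$
G(\beta x)\le\frac{2\beta^2}{1+\beta^2}\,\beta\,G(x)\qquad(0<\beta<1).
$$
*If $\inf_px(p,0)>0$, then $G(x)\ge cd^{-2}$.*

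*Proof.* (i) The function $\Phi$ increases with $x$ and $Y$ decreases. Moreover $Ax\le\Phi\le2Ax\le C$ and $d\le Y\le Cd$. Compactness follows from equicontinuity in $p$ and the majorant $C/d$.

(ii) Put $\Pi(t)=tY-\frac12(1-t^2)\Phi$. By (4.5), $\Pi(\mathcal Kx)=0$. Hence $\Pi(x)=v\cdot(x-\mathcal Kx)$ with $v=Y+\frac12(x+\mathcal Kx)\Phi$. On the other hand, $P=B1$ gives
$$
\Pi(x)-(d+P-A)x=-2x\,B\Big[\frac{x^2}{1+x^2}\Big]+A\Big[\frac{x^3}{1+x^2}\Big]+x^2A\Big[\frac x{1+x^2}\Big].
$$
Inserting the kernels of $A$ and $B$ shows that the right-hand side is $G(x)$.

(iii) The first bound is immediate. The second follows from $\beta^2(1+t^2)/(1+\beta^2t^2)\le2\beta^2/(1+\beta^2)$ on $[0,1]$. For the last, keep the term $\lambda_{n+1}$ with $m=0$ and use (4.1). $\square$

By (4.6), the Eliashberg equations form a logistic system: a linear cooperative part and a nonnegative, strictly superlinear loss term.

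## 5. Constant temperature

In this section we prove Theorem A.

### 5.1. The maximal solution

Since $\mathcal K1\le1$, the sequence $\mathcal K^j1$ decreases. By dominated convergence its limit $\xi$ is a fixed point. We call $\xi$ the *maximal solution*, because monotonicity gives
$$
x\le\mathcal Kx\quad\Longrightarrow\quad x\le\xi. \tag{5.1}
$$
Let $\Delta_T=\pi T\,d\,\Phi(\xi)/Y(\xi)$ be the corresponding gap function. It is bounded and continuous.

Let $\Delta$ be any complex solution, and let $x$ be the half-angle variable of $|\Delta|$. The triangle inequality in (1.2) gives $|\Delta|/\omega_n\le\Phi(x)/Y(x)$, that is, $x\le\mathcal Kx$. By (5.1), $|\Delta|\le\Delta_T$. This proves statement 1.

By Lemmas 4.1(ii) and 4.3(i), every nonzero fixed point lies between two positive multiples of $d^{-3}$.

### 5.2. The dichotomy

Suppose $\sigma\le1$. Pairing (4.6) for $x=\xi$ with $e$ gives
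$$
0=(1-\sigma)\langle e,d\xi\rangle+\langle e,G(\xi)\rangle .
$$
If $\xi\not\equiv0$, the last term is positive by Lemma 4.3(iii), a contradiction. So $\xi=0$, and by statement 1 there is no nontrivial solution.

Suppose $\sigma>1$. Since $Ae\le Cde$, for all small $\delta>0$ we have
$$
(d+P-A)(\delta e)+G(\delta e)\le\delta\,(1-\sigma+C\delta^2)\,de\le0. \tag{5.2}
$$
By (4.6), $\delta e\le\mathcal K(\delta e)$. Hence $\xi\ge\delta e\gg0$.

To prove uniqueness, let $y\le\xi$ be a nonzero fixed point and put $\beta=\inf y/\xi$. Then $\beta>0$, since both functions are comparable to $d^{-3}$. Assume $\beta<1$. At $x=\beta\xi$ the right-hand side of (4.6) is
$$
G(\beta\xi)-\beta G(\xi)\le-\beta\,\frac{1-\beta^2}{1+\beta^2}\,G(\xi)\le-cd^{-2}.
$$
Therefore
$$
y=\mathcal Ky\ge\mathcal K(\beta\xi)\ge\beta\xi+c'd^{-3}\ge(\beta+c'')\xi .
$$
This contradicts the definition of $\beta$. So $y=\xi$.

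Now let $x$ be the half-angle variable of $\Delta^{(0)}$. If $\sigma\le1$, then $0\le\mathcal K^jx\le\mathcal K^j1\to0$. If $\sigma>1$, Lemmas 4.1(i) and 4.3(i) give $\mathcal Kx\ge cd^{-3}\ge\delta e$ for small $\delta$. Hence
$$
\mathcal K^j(\delta e)\le\mathcal K^{j+1}x\le\mathcal K^j1 .
$$
The left-hand side increases to a nonzero fixed point, which must be $\xi$. In both cases $\mathcal K^jx\to\xi$ pointwise, and uniformly by Lemma 4.3(i). Consequently
$$
\Delta^{(j+1)}=\pi T\,d\,\Phi(\mathcal K^jx)/Y(\mathcal K^jx)\to\Delta_T
$$
uniformly. This proves statement 2.

### 5.3. The condensation energy

We use the ground state representation, a standard device for sublinear equations and hemisphere-valued maps. For related arguments see [3], [17] and, in the isotropic model, [16].

Let $(F_*,z_*)$ be the state associated with $\Delta_T$. It has $\langle d,1-z_*\rangle<\infty$ because $\xi\le Cd^{-3}$. With $\Lambda=\sqrt{Y(\xi)^2+\Phi(\xi)^2}$, the fixed point equation says
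$$
d+Bz_*=\Lambda z_*,\qquad AF_*=\Lambda F_* .
$$
For any state put $\zeta=z-z_*$ and $\eta=F-F_*$. Both states take values in the unit sphere, so $z_*\zeta+F_*\operatorname{Re}\eta=-\frac12(\zeta^2+|\eta|^2)$. Expanding the quadratic functional $H$ gives
$$
H(F,z)-H(F_*,z_*)=\tfrac12\langle\zeta,(\Lambda-B)\zeta\rangle+\tfrac12\langle\bar\eta,(\Lambda-A)\eta\rangle. \tag{5.3}
$$
For an operator $M$ with symmetric kernel $M(i,i')\ge0$ on $X\times X$ and a function $f\gg0$,
$$
\Big\langle\frac{Mf}f,|\eta|^2\Big\rangle-\langle\bar\eta,M\eta\rangle=\frac12\iint M(i,i')f(i)f(i')\Big|\frac{\eta(i)}{f(i)}-\frac{\eta(i')}{f(i')}\Big|^2\ge0. \tag{5.4}
$$
Taking $M=B$ and $f=z_*$, we see that the first term in (5.3) is at least $\frac12\langle d,\zeta^2\rangle$.

If $\sigma\le1$, then $\Lambda=d+P$, and the second term is nonnegative by the definition of $\sigma$. Equality in (5.3) with zero forces $z=1$, so the normal state is the only minimizer.

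If $\sigma>1$, the second term is nonnegative by (5.4) with $M=A$ and $f=F_*$. For a minimizer, $z=z_*$ and the integral in (5.4) vanishes. Whenever $\lambda(p,p';0)>0$, there are then neighbourhoods $U\ni p$ and $U'\ni p'$ such that $\eta/F_*$ equals one constant almost everywhere over $U\cup U'$. By (H1) and (H3), this constant is the same on all of $X$. Since $|F|=F_*$, we get $F=e^{i\phi}F_*$. Conversely, $H$ is invariant under a constant phase. This proves statement 3 and completes the proof of Theorem A. $\square$

## 6. Varying temperature

### 6.1. Proof of Theorem B

Continuity of $\sigma$ follows from (4.2).

Fix $T$, and let $\sigma=\sigma(T)$ and $e$ be as in Proposition 4.2. Put $T_\varepsilon=T/(1+\varepsilon)$ and $x^\varepsilon=e+\varepsilon Je$, where $J$ acts in the variable $n$. Since $Je=O(d^{-2})$, the function $x^\varepsilon$ is admissible in the definition of the pairing rate. Define
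$$
\mathcal F(\varepsilon)=\sigma\langle x^\varepsilon,dx^\varepsilon\rangle+\big\langle x^\varepsilon,(P_{T_\varepsilon}-A_{T_\varepsilon})x^\varepsilon\big\rangle .
$$
Then $\mathcal F(0)=0$.

By (1.1), the kernel $\lambda_k(p,p')$ at temperature $T_\varepsilon$ is a positive superposition of the kernels $\ell^\varepsilon$ of Proposition 3.3. The parameter is $a=\Omega/2\pi T$, and the weights $\rho_{pp'}(d\Omega)$ and $\Gamma/\pi T$ do not depend on $\varepsilon$. Since $|\partial_\varepsilon\ell^\varepsilon|\le C\ell^\varepsilon$, we may differentiate under the integrals.

We compute $\mathcal F'(0)=\mathcal F'(0)-\mathcal F(0)$ term by term. By (4.3) and Proposition 3.3, the second term of $\mathcal F$ contributes a nonpositive amount. Proposition 3.3 applies because each $e(p,\cdot)$ is nonnegative, nonincreasing and $O(n^{-3})$. For the first term we use (3.4) with $V_n=2n+1$. The result is
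$$
\mathcal F'(0)\le-\sigma\int_S\sum_{j\ge1}j\,\big(e(p,j-1)-e(p,j)\big)^2\,d\nu(p)<0 .
$$
Hence $\mathcal F(\varepsilon)<0$ for small $\varepsilon>0$, which means $\sigma(T_\varepsilon)>\sigma(T)$.

So on any interval $[T_1,T_2]$ the continuous function $\sigma$ can attain its maximum only at $T_1$. Thus $\sigma$ is strictly decreasing.

The term $k=0$ contributes a nonnegative amount to (4.3). The remaining terms give
$$
\sigma(T)\le2\sum_{k\ge1}\sup\lambda_k\le CT^{-2},
$$
with $C$ independent of $T$. Hence $\sigma(\infty)=0$.

For the other limit we use the test sequence of [7, Theorem 5]. Take $x=\chi_N/d$ in (4.4) and put $L=\sum_{n<N}(2n+1)^{-1}$. Then $\langle x,dx\rangle=L$ and $\sum_kq_k(x)=2L^2-L$, and only finitely many $q_k(x)$ are nonzero. As $T\to0$, each $\bar\lambda_k$ with $k\geq1$ tends to $\bar\lambda=\iint\lambda(p,p';0)\,d\nu\,d\nu>0$. Thus $\sigma(0+)\ge\bar\lambda(2L-1)$. Letting $N\to\infty$ gives $\sigma(0+)=\infty$. $\square$

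**Remark 6.1.** The phonon form (1.1) matters: monotonicity of $\lambda$ in $\omega$ is not enough. Take two patches of equal weight and $\Gamma=0$. Let $\lambda(1,1;\cdot)$ be a nonzero phonon kernel, let $\lambda(2,2;\cdot)=0$, and let $\lambda(1,2;\omega)=\epsilon\,\mathbf 1_{|\omega|\le\omega_*}$.

For $\epsilon=0$, the rate $\sigma$ is an isolated eigenvalue with eigenfunction $(e,0)$, and it is simple by (5.4). As $2\pi T$ increases through $\omega_*$, the coefficients $\lambda_{\pm1}(1,2)$ drop from $\epsilon$ to $0$, and no other coefficient jumps. Their contribution to $W(e,0)$ is $2\epsilon\sum_{n\ge1}e_n^2>0$. By first-order perturbation theory, $\sigma$ jumps *upwards* for small $\epsilon$. Multiplying the whole interaction by a suitable constant makes this jump cross the level $1$.

### 6.2. Proof of Theorem C

The first assertion follows from Theorems A and B.

Let $T_j\to T>0$, and write $\xi_T$ for the maximal solution at temperature $T$. By Lemma 4.3(i), every subsequence of $\xi_{T_j}$ has a further subsequence that converges uniformly. By (4.2), its limit $y$ is a fixed point at temperature $T$.

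If $T\ge T_c$, then $y=0=\xi_T$. If $T<T_c$, let $e$ be the eigenfunction at $T$. By (4.2), inequality (5.2) holds at $T_j$ with the bracket replaced by $1-\sigma(T)+C\delta^2+C|T_j-T|$. So for a fixed small $\delta$ and all large $j$, (5.1) gives $\xi_{T_j}\ge\delta e$. Hence $y\not\equiv0$, and $y=\xi_T$ by uniqueness.

Thus $\xi_{T_j}\to\xi_T$ uniformly. The formula $\Delta_T=\pi T\,d\,\Phi(\xi_T)/Y(\xi_T)$ shows that $\Delta_{T_j}\to\Delta_T$ uniformly. $\square$

## 7. Applications

Theorem B turns an inequality for the pairing rate at one temperature into an inequality for $T_c$. We write $T_c(\rho,\Gamma)$ to show the dependence on the data.

### 7.1. Two-sided bounds

**Corollary 7.1.** *Fix $T>0$. If $\langle x,Ax\rangle\ge\langle x,(d+P)x\rangle$ for some real $x$ with $0<\langle x,dx\rangle<\infty$, then $T_c\ge T$. If $Af\le(d+P)f$ for some bounded measurable $f\gg0$, then $T_c\le T$.*

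*Proof.* The first condition gives $\sigma(T)\ge1$. By (5.4), the second gives $\sigma(T)\le1$. $\square$

In particular, bisection in $T$ on the condition $\sigma(T)>1$ converges to the thermodynamic transition temperature.

### 7.2. Anisotropy, impurities and phonon frequencies

Statements (i) and (ii) below have long been known in weak-coupling approximations [13]. Here they hold at every coupling strength.

**Corollary 7.2.** *(i) $T_c(\rho,\Gamma)$ is nonincreasing in $\Gamma$.*

*(ii) $T_c(\rho,\Gamma)$ is at least the critical temperature of the isotropic model with spectrum $\iint\rho_{pp'}\,d\nu\,d\nu$.*

*(iii) $T_c(t\rho,\Gamma)>T_c(\rho,\Gamma)$ for $t>1$.*

*(iv) If $\rho^t$ is the image of $\rho$ under $\Omega\mapsto t\Omega$, with $t>1$, then $T_c(\rho^t,\Gamma)\ge t\,T_c(\rho,\Gamma)$.*

*Proof.* The impurities enter (4.3) through the nonnegative term
$$
\frac1{2\pi T}\iint\Gamma(p,p')\sum_{n\ge0}\big(x(p,n)-x(p',n)\big)^2\,d\nu\,d\nu .
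$$
So $\sigma$ is nonincreasing in $\Gamma$, which gives (i). Restricting the supremum that defines $\sigma$ to functions independent of $p$, and using (4.4), gives (ii). Finally, (1.1) gives
$$
\sigma(T;t\rho,\Gamma)=t\,\sigma(T;\rho,\Gamma/t),\qquad\sigma(T;\rho^t,\Gamma)=\sigma(T/t;\rho,\Gamma/t).
$$
Together with the monotonicity in $\Gamma$ and Theorem B, these identities give (iii) and (iv). $\square$

## References

[1] P. B. Allen, B. Mitrović, Theory of superconducting $T_c$. *Solid State Physics* 37 (1982), 1–92.

[2] P. Billard, G. Fano, An existence proof for the gap equation in the superconductivity theory. *Comm. Math. Phys.* 10 (1968), 274–279.

[3] H. Brezis, L. Oswald, Remarks on sublinear elliptic equations. *Nonlinear Anal.* 10 (1986), 55–64.

[4] H. J. Choi, D. Roundy, H. Sun, M. L. Cohen, S. G. Louie, The origin of the anomalous superconducting properties of MgB$_2$. *Nature* 418 (2002), 758–760.

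[5] G. M. Eliashberg, Interactions between electrons and lattice vibrations in a superconductor. *Soviet Phys. JETP* 11 (1960), 696–702.

[6] M. K.-H. Kiessling, B. L. Altshuler, E. A. Yuzbashyan, Bounds on $T_c$ in the Eliashberg theory of superconductivity. I: The $\gamma$-model. *J. Stat. Phys.* 192 (2025), 69.

[7] M. K.-H. Kiessling, B. L. Altshuler, E. A. Yuzbashyan, Bounds on $T_c$ in the Eliashberg theory of superconductivity. II: Dispersive phonons. *J. Stat. Phys.* 192 (2025), 94.

[8] O. Kondratev, A proof of Conjecture 2 of Kiessling, Altshuler and Yuzbashyan: the sharp spectral-moment bound on the linear-stability onset temperature in Eliashberg theory. Preprint.

[9] V. Kozlov, S. Radosavljevic, V. Tkachev, U. Wennergren, Permanency of the age-structured population model on several temporally variable patches. arXiv preprint, 2017.

[10] M. A. Krasnoselskii, P. P. Zabreiko, *Geometrical Methods of Nonlinear Analysis*. Springer, 1984.

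[11] E. Makai, On the inequality of Mathieu. *Publ. Math. Debrecen* 5 (1957), 204–205.

[12] E. R. Margine, F. Giustino, Anisotropic Migdal–Eliashberg theory using Wannier functions. *Phys. Rev. B* 87 (2013), 024505.

[13] D. Markowitz, L. P. Kadanoff, Effect of impurities upon critical temperature of anisotropic superconductors. *Phys. Rev.* 131 (1963), 563–575.

[14] J. B. McLeod, Y. Yang, The uniqueness and approximation of a positive solution of the Bardeen–Cooper–Schrieffer gap equation. *J. Math. Phys.* 41 (2000), 6007–6025.

[15] D. Rens, Sharp bounds on the Eliashberg critical temperature: a comparison principle, convexity in the spectrum, and the Kiessling–Altshuler–Yuzbashyan conjectures. arXiv:2611.20496 (2026).

[16] D. Rens, Hidden convexity of the Eliashberg condensation energy: existence, uniqueness and continuity of the superconducting state. arXiv:2611.21773 (2026).

[17] E. Sandier, I. Shafrir, On the uniqueness of minimizing harmonic maps to a closed hemisphere. *Calc. Var. Partial Differential Equations* 2 (1994), 113–122.

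[18] E. A. Yuzbashyan, B. L. Altshuler, Migdal–Eliashberg theory as a classical spin chain. *Phys. Rev. B* 106 (2022), 014512.
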